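\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Y}{\mathcal{S}_q^Y}
\newcommand{\Sq}{\mathcal{S}_q}
\newcommand{\Sh}{\widetilde{\mathcal{S}}_q}
\newcommand{\Ev}{\mathcal{S}_q^{ev}}
\newcommand{\PGL}{\mathrm{PGL}_2}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}

\newcommand{\dg}[1]{\,\tikz[baseline=-.6ex,scale=.45,thick]{\draw[thin,dashed] (0,0) circle (1);#1}\,}
\newcommand{\cross}{\dg{\draw (-.7,-.7)--(.7,.7) (-.7,.7)--(-.18,.18) (.18,-.18)--(.7,-.7);}}
\newcommand{\vres}{\dg{\draw (-.7,.7) to[bend left=45] (-.7,-.7) (.7,.7) to[bend right=45] (.7,-.7);}}
\newcommand{\hres}{\dg{\draw (-.7,.7) to[bend right=45] (.7,.7) (-.7,-.7) to[bend left=45] (.7,-.7);}}
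\newcommand{\Iweb}{\dg{\draw (-.7,.7)--(0,.35)--(.7,.7) (0,.35)--(0,-.35) (-.7,-.7)--(0,-.35)--(.7,-.7);}}
\newcommand{\Hweb}{\dg{\draw (-.7,.7)--(-.35,0)--(-.7,-.7) (-.35,0)--(.35,0) (.7,.7)--(.35,0)--(.7,-.7);}}
\newcommand{\Xweb}{\dg{\draw (-.7,-.7)--(.7,.7) (-.7,.7)--(.7,-.7);\fill (0,0) circle (.16);}}
\newcommand{\mono}{\dg{\draw (0,.1) circle (.45);\draw (0,-.35)--(0,-1);}}
\newcommand{\unknot}{\dg{\draw (0,0) circle (.5);}}
\newcommand{\Kweb}{\tikz[baseline=-.6ex,scale=.75]{\draw (-1,-1) rectangle (1,1);\draw[very thick] (-1,0)--(1,0) (-.25,0)--(0,1) (0,-1)--(.25,0);}}

\title{Checkerboard shadings and the $\PGL$ skein algebra of the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics Subject Classification:} 57K31.}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ellison, Higgins, Sandey and Sylvester that describes the $\PGL$ skein algebra of the torus by a basis and a product-to-sum formula. The Jones--Wenzl map from this algebra to the Kauffman bracket skein algebra has a kernel, but it becomes an isomorphism when link diagrams are equipped with checkerboard shadings. The exceptional basis element is accounted for by the completely black torus, and its products can be read off at once. As applications we recover the center and the finite presentations for the closed and once-punctured torus.
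\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $\PGL$ skein algebra $\Y(\Sigma)$ of a surface is built from trivalent graphs and the local relations behind the flow and Yamada polynomials. Doubling every edge and inserting a Jones--Wenzl projector gives a homomorphism $JW$ to the Kauffman bracket skein algebra $\Sq(\Sigma)$. This map was studied in the disk by Fendley and Krushkal \cite{FK09,FK10}, and in the annulus and the pair of pants by Chbili \cite{Chb06,Chb12}. In those cases it is injective.

Ellison, Higgins, Sandey and Sylvester \cite{EHSS26} discovered that on the torus $JW$ has a one-dimensional kernel, and they determined the algebra completely. Their description is used in \cite{HSSSSW26} to construct a Frobenius homomorphism. Most of the work in their proof goes into the kernel, about which the Kauffman bracket says nothing. The purpose of this paper is to remove that work. A doubled graph bounds a ribbon surface, and $JW$ loses information only because it forgets on which side of the curves this surface lies.

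\subsection{Main results}

Fix $q^{1/2}\in\CC\setminus\{0\}$ with $[2]=q+q^{-1}\neq0$, and put $[3]=[2]^2-1$. Roots of unity are allowed. We write $1$ for the empty diagram, $\Sigma_{1,0}=\mathbb{R}^2/\ZZ^2$ for the torus and $\Sigma_{1,1}$ for the once-punctured torus. A \emph{torus curve} is a simple closed curve $(k,l)=(-k,-l)$ of slope $k/l$, where $k,l$ are coprime. Following \cite{EHSS26}, put
\[
K=\Kweb\ ,\qquad w=[2]K-(0,1)-(1,0)-(1,1)+[3],
\]
where opposite sides of the square are identified. Thus $K$ is a theta graph whose cycles are $(0,1)$, $(1,0)$ and $(1,1)$. The theorem of \cite{EHSS26} that we reprove has two parts.

\begin{theorem}[Theorem \ref{basis}]\label{intro basis}
The elements $1$, $K$ and $\gamma^n$, for torus curves $\gamma$ and $n\ge1$, form a basis of $\Y(\Sigma_{1,0})$.
\end{theorem}

Let $T_n$ be the Chebyshev polynomial with $T_n(t+t^{-1})=t^n+t^{-n}$, and let $Y_n(x)=T_n(x-1)$. These are the polynomials of \cite{EHSS26}, since they begin with $2$, $x-1$, $x^2-2x-1$ and satisfy $Y_n=xY_{n-1}-xY_{n-2}+Y_{n-3}$. For $g=\gcd(k,l)>0$ let $(k,l)_Y$ be $Y_g$ evaluated at the curve $(k/g,l/g)$. Set $(0,0)_Y=2$ and $\gcd(0,0)=0$. By Theorem \ref{intro basis}, $w$ and the elements $(k,l)_Y$, indexed by $\ZZ^2/\pm1$, also form a basis.

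\begin{theorem}[Theorem \ref{product}]\label{intro product}
With $d=lr-ks$ and the explicit scalar $\alpha$ of Theorem \ref{product},
\begin{gather*}
(k,l)_Y(r,s)_Y=q^{2d}(k+r,l+s)_Y+q^{-2d}(k-r,l-s)_Y+\alpha w,\\
(k,l)_Y\,w=w\,(k,l)_Y=2(-1)^{\gcd(k,l)}w,\qquad w^2=2[2]^2w.
\end{gather*}
\end{theorem}

We lift $JW$ to a homomorphism $\Phi$ into the Kauffman bracket algebra of checkerboard-shaded diagrams. In that algebra let $\tau$ be the completely black torus, and let $A_\gamma$ be a black annulus with core $\gamma$. Then
\[
\Phi(\gamma)=A_\gamma-1,\qquad \Phi(w)=[2]^2(1-\tau),\qquad \tau^2=1,\qquad \tau A_\gamma=A_\gamma .
\]
These identities give both the linear independence in Theorem \ref{intro basis} and all products with $w$. Spanning follows from an Euler characteristic count. The whole proof is contained in Sections \ref{prelim}, \ref{sec basis} and \ref{sec product}. Apart from elementary topology of the torus, it quotes only the Frohman--Gelca formula \cite{FG00}.

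The rest of the paper contains applications. Section \ref{sec center} recovers the positive basis and the center found in \cite{EHSS26}. Section \ref{punctured} recovers their basis for $\Y(\Sigma_{1,1})$ and their finite presentations. For the presentation of $\Y(\Sigma_{1,1})$ we do not need their hypothesis $q^4\neq1$.

\subsection{Relation to earlier work}

In \cite{EHSS26}, spanning is proved by sorting graphs according to homological rank and applying Chbili's description of the annulus and the flip theorems of Dewdney and Negami \cite{Dew73,Neg94}. The independence of $K$ is detected by the topological flow polynomial of \cite{FK23}. The square $w^2$ is computed on the punctured torus by means of Chbili's injectivity theorem for the pair of pants, and $w\gamma$ is found from mapping class invariance and a separate diagram calculation. Our proof needs none of these steps. We do keep three ideas from \cite{EHSS26}: flipping edges until a monogon appears, determining $\alpha$ by multiplying the lifted Frohman--Gelca formula by $w$, and, in Section \ref{punctured}, comparing monomials with those of Bullock and Przytycki \cite{BP00}.

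Shadings themselves are classical. They are part of Jones's planar algebras \cite{Jon99} and of the black-and-white picture TQFTs of \cite{FNWW08}, and they are a standard tool for links in thickened surfaces; see for example \cite{BK19}. The expansion of a torus graph into boundaries of neighborhoods of subgraphs appears in \cite{FK23}, where a separate variable marks the subgraphs of rank two. These are the subgraphs that contribute $\tau$ here. Reversal of the shading is also close in spirit to the one-form symmetries discussed in \cite{Jor23}. What we add is that recording the shading is compatible with multiplication and makes $JW$ an isomorphism on the torus.

\section{Preliminaries}\label{prelim}

Throughout, $\Sigma$ is $\Sigma_{1,0}$ or $\Sigma_{1,1}$. Diagrams are taken up to isotopy of $\Sigma$, and the product $D_1D_2$ is obtained by laying $D_1$ over $D_2$.

\subsection{Kauffman bracket and $\PGL$ skein algebras}

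The algebra $\Sq(\Sigma)$ is the $\CC$-span of link diagrams modulo
\[
\cross=q^{1/2}\vres+q^{-1/2}\hres,\qquad \unknot=-[2].
\]
It has a basis of \emph{multicurves}, that is, crossingless diagrams in which no component bounds a disk \cite{Prz91}. It is graded by $H_1(\Sigma;\ZZ/2)$, and we call the degree zero part $\Ev(\Sigma)$ the \emph{even} subalgebra.

A \emph{web} is a diagram of a trivalent graph, possibly with vertexless loops. The algebra $\Y(\Sigma)$ is the $\CC$-span of webs modulo the crossing, I--H, monogon and loop relations:
\begin{gather*}
\cross=q^2\vres+(q^{-2}-1)\hres+[2]\Iweb,\\
\Iweb-\frac1{[2]}\hres=\Hweb-\frac1{[2]}\vres,\qquad \mono=0,\qquad \unknot=[3].
\end{gather*}

\subsection{Shaded skein algebra}

A \emph{shading} of a link diagram colors each complementary region white ($0\in\ZZ/2$) or black ($1\in\ZZ/2$) so that the color changes across every strand. If a tangle in a disk is replaced by another with the same endpoints, a shading outside the disk extends uniquely over the new tangle. We may therefore define $\Sh(\Sigma)$ as the span of shaded diagrams modulo the Kauffman bracket relations, where all terms of a relation have the same shading outside its disk.

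For the same reason, \emph{every Kauffman bracket identity between tangles in a disk holds in $\Sh(\Sigma)$}. This applies to the second and third Reidemeister moves. Hence superposing diagrams and adding their shadings modulo $2$ is a well-defined associative product. The unit is the white empty diagram. Let $\tau$ be the black empty diagram. Multiplication by $\tau$ on either side reverses the shading, so $\tau$ is central and $\tau^2=1$.

Isotopy classes of shaded multicurves form a basis of $\Sh(\Sigma)$, by the usual state sum. Indeed, smooth all crossings, and replace each circle that bounds a disk by the factor $-[2]$, keeping the colors outside these disks. This operation respects isotopy and both relations, and it fixes every shaded multicurve.

\subsection{The shaded Jones--Wenzl map}

Thicken a web $G$ to a ribbon surface $N(G)$ immersed in $\Sigma$. Its boundary is a link diagram, with four crossings for each crossing of $G$. Shade it by the parity of the number of sheets of $N(G)$ over each point. Finally, on each edge and each vertexless loop insert the projector
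\[
p=(\text{ribbon})+\frac1{[2]}\,(\text{ribbon cut across}).
\]
By the second Reidemeister move, the position of the cut does not matter. Call the resulting element $\Phi(G)$. By definition, $JW(G)\in\Ev(\Sigma)$ is $\Phi(G)$ with the shadings forgotten.

\begin{proposition}\label{lift}
The map $\Phi:\Y(\Sigma)\to\Sh(\Sigma)$ is a well-defined algebra homomorphism.
\end{proposition}

\begin{proof}
Numbers of sheets add under superposition, so $\Phi$ is multiplicative. The four web relations become Kauffman bracket identities in a disk, so we may ignore shadings when checking them. They are then the standard identities which show that $JW$ is well defined. We include the verification for completeness.

The projector kills a cap and is idempotent. Hence we may put a projector on every ribbon leaving the disk and discard all terms in which such a ribbon is capped off. This gives the monogon relation. A loop has value $[2]^2-1=[3]$. Expanding the middle projector shows that both sides of the I--H relation map to a thickened four-valent vertex with projectors on its legs. The crossing relation therefore amounts to the following identity between thickened diagrams:
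\begin{equation}\label{yamada}
\cross=q^2\vres+q^{-2}\hres+[2]\Xweb .
\end{equation}
The left side has four crossings at the corners of a square. Start with the state in which this square closes up into a circle. It contributes $-[2]$ times the four-valent vertex. The four states that differ from it at one crossing contribute $2q+2q^{-1}$ times the vertex. Any state that differs from it at two adjacent crossings contains a cap. The two remaining states give the first two terms of \eqref{yamada}.
\end{proof}

\section{The torus}

\subsection{A basis for the torus}\label{sec basis}

\begin{theorem}\label{basis}
The set $\beta=\{1,K\}\cup\{\gamma^n:\gamma\text{ a torus curve},\ n\geq1\}$ is a basis of $\Y(\Sigma_{1,0})$, and $\Phi:\Y(\Sigma_{1,0})\to\Sh(\Sigma_{1,0})$ is an isomorphism.
\end{theorem}

The proof uses two lemmas, which hold on both surfaces. The \emph{faces} of a crossingless web are the components of its complement. A \emph{flip} replaces $\Iweb$ by $\Hweb$ at an edge with distinct endpoints. It does not change $N(G)$, and so preserves the topology of the faces. For webs with $n$ vertices, write $\equiv$ for congruence modulo the span of crossingless webs with fewer than $n$ vertices. By the I--H relation, webs related by a flip are congruent.

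\begin{lemma}\label{disk face}
Let $G$ be a crossingless web with at least two faces. If some face $D$ is a disk with at least one corner, then $G\equiv0$.
\end{lemma}

\begin{proof}
We induct on the number of corners of $D$. A flip removes one corner from the face on each side of the edge and adds one to the face at each end. Since there is another face, some edge $e$ has $D$ on exactly one side. At each endpoint of $e$, the face $D$ occupies one or two of the three corners.

Suppose it occupies two at some endpoint. The edge between these two corners is not a loop, because it has $D$ on both sides and the other two half-edges at that vertex do not. When we flip it, $D$ loses two corners and gains at most one.

Otherwise $D$ has exactly one corner at each endpoint of $e$. If $e$ is a loop, then $D$ is a monogon and $G=0$. If not, we flip $e$, and $D$ loses one corner and gains none.
\end{proof}

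\begin{lemma}\label{theta}
If $G$ is a crossingless web with two vertices and $\partial N(G)$ is connected, then $G\equiv K$.
\end{lemma}

\begin{proof}
A loop edge would give a boundary circle with only one of the six corners, so $G$ is a theta graph. Just one of the two oriented ribbon structures on a theta graph has connected boundary, and the complement of $N(G)$ is then a disk or a punctured disk. Hence $G=h(K)$ for an orientation-preserving homeomorphism $h$ of $\Sigma$.

The graph $K$ is the union of any one of its cycles and an arc joining the two sides of that cycle. A Dehn twist along the cycle slides one end of the arc once around it. This end passes the other end once, so the twist changes $K$ by a single flip. The twists along $(0,1)$ and $(1,0)$ generate the mapping class group $\mathrm{SL}_2(\ZZ)$. Therefore $h(K)$ is obtained from $K$ by flips.
\end{proof}

\begin{proof}[Proof of Theorem \ref{basis}]
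Crossingless webs span $\Y(\Sigma_{1,0})$. We show by induction on the number $n$ of vertices that each such web $G$ lies in the span of $\beta$. By the loop relation we may assume that every disk face has a corner. If $n=0$, then $G$ is a multicurve and belongs to $\beta$. If $n>0$, the Euler characteristics of the faces add up to $-\chi(G)=n/2>0$, so some face is a disk. If there is another face, then $G\equiv0$ by Lemma \ref{disk face}. If there is not, then $n=2$ and $G\equiv K$ by Lemma \ref{theta}. Thus $\beta$ spans.

A nonempty multicurve admits a shading exactly when it consists of an even number of parallel curves, and then a translation of the torus exchanges its two shadings. Let $A_\gamma$ be a black annulus with core $\gamma$ on a white background. It follows that $1$, $\tau$ and the powers $A_\gamma^n$ with $n\ge1$ form a basis of $\Sh(\Sigma_{1,0})$, and that
\begin{equation}\label{absorb}
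\tau A_\gamma=A_\gamma .
\end{equation}

Cutting an annulus across leaves a disk, so $\Phi(\gamma)=A_\gamma-1$. Cutting $0$, $1$, $2$ or $3$ ribbons of $N(K)$ leaves, respectively, the complement of a disk, an annulus, one disk or two disks. Hence
\[
[2]\Phi(K)=-[2]^2\tau+A_{(0,1)}+A_{(1,0)}+A_{(1,1)}-3+1,
\]
and so
\begin{equation}\label{images}
\Phi(w)=[2]^2(1-\tau),\qquad \Phi(\gamma^n)=(A_\gamma-1)^n .
\end{equation}
Thus $\Phi$ takes the spanning family $1,w,\gamma^n$ to a basis. Since $[2]\ne0$, we may exchange $w$ for $K$, and both assertions follow.
\end{proof}

\subsection{The product-to-sum formula}\label{sec product}

In $\Sq(\Sigma_{1,0})$ let $(k,l)_T$ be $T_g$ evaluated at $(k/g,l/g)$, where $g=\gcd(k,l)$, and let $(0,0)_T=2$. In our conventions the theorem of Frohman and Gelca \cite{FG00} states that, for all integers $k,l,r,s$,
\begin{equation}\label{FG}
(k,l)_T(r,s)_T=q^{d/2}(k+r,l+s)_T+q^{-d/2}(k-r,l-s)_T,\qquad d=lr-ks.
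\end{equation}

\begin{theorem}\label{product}
Let $k,l,r,s\in\ZZ$ and $d=lr-ks$. Let $g_1,g_2,g_3,g_4$ be the greatest common divisors of the pairs $(k,l)$, $(r,s)$, $(k+r,l+s)$, $(k-r,l-s)$. Then in $\Y(\Sigma_{1,0})$,
\begin{gather*}
(k,l)_Y(r,s)_Y=q^{2d}(k+r,l+s)_Y+q^{-2d}(k-r,l-s)_Y+\alpha w,\\
(k,l)_Y\,w=w\,(k,l)_Y=2(-1)^{g_1}w,\qquad w^2=2[2]^2w,
\end{gather*}
where
\[
\alpha=\frac{2(-1)^{g_1+g_2}-(-1)^{g_3}q^{2d}-(-1)^{g_4}q^{-2d}}{[2]^2}.
\]
\end{theorem}

\begin{proof}
The map $\Phi$ is injective and $\tau$ is a central involution. So \eqref{absorb} and \eqref{images} show that $w$ is central, that $w^2=2[2]^2w$, and that $\gamma w=-w$ for every torus curve $\gamma$. As $Y_g(-1)=T_g(-2)=2(-1)^g$, this proves the second line.

Forgetting the shading sends the basis $1,\tau,A_\gamma^n$ to $1,1,\gamma^{2n}$. Hence $\ker JW=\CC w$. Moreover $JW(Y_g(\gamma))=T_g(\gamma^2-2)=T_{2g}(\gamma)$, so $JW((k,l)_Y)=(2k,2l)_T$. By \eqref{FG}, the first line therefore holds for some scalar $\alpha$. Multiplying it by $w\neq0$ gives
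\[
4(-1)^{g_1+g_2}=2(-1)^{g_3}q^{2d}+2(-1)^{g_4}q^{-2d}+2[2]^2\alpha .\qedhere
\]
\end{proof}

This completes the proof of Theorems \ref{intro basis} and \ref{intro product}.

\subsection{A positive basis and the center}\label{sec center}

Put $e=w/(2[2]^2)$ and $c_{k,l}=(1-e)(k,l)_Y$.

\begin{corollary}[\cite{EHSS26}]
The algebra $\Y(\Sigma_{1,0})$ is isomorphic to $\CC\times\Ev(\Sigma_{1,0})$, and so is not a domain. The elements $e$ and $c_{k,l}$, indexed by $\ZZ^2/\pm1$, form a basis with
\[
e^2=e,\qquad ec_{k,l}=c_{k,l}e=0,\qquad c_{k,l}c_{r,s}=q^{2d}c_{k+r,l+s}+q^{-2d}c_{k-r,l-s}.
\]
The center is spanned by $w$ and those $(k,l)_Y$ for which $q^{4\gcd(k,l)}=1$.
\end{corollary}

\begin{proof}
The surjection $JW:\Y(\Sigma_{1,0})\to\Ev(\Sigma_{1,0})$ has kernel spanned by the central idempotent $e$. This gives the splitting, under which $c_{k,l}$ corresponds to $(2k,2l)_T$ in the second factor. The basis and its products follow.

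For $z=\sum_u\lambda_uc_u$ we have $[z,c_v]=\sum_u\lambda_u(q^{2d}-q^{-2d})(c_{v+u}-c_{v-u})$, where $d=d(u,v)$. If $v$ is longer than every $u$ that occurs, the elements $c_{v\pm u}$ with $u\ne0$ are distinct. Such vectors $v$ generate $\ZZ^2$. So $z$ is central exactly when $\lambda_u\neq0$ implies $q^{4d(u,v)}=1$ for all $v$, that is, $q^{4\gcd(u)}=1$.
\end{proof}

\section{The once-punctured torus}\label{punctured}

We define $K$, $w$ and the torus curves on $\Sigma_{1,1}$ by the same diagrams as before. Let $\partial$ be the loop around the puncture. Let $b_\gamma$ be the theta graph obtained by inserting into the torus curve $\gamma$ a bigon that encloses the puncture. The boundary of $N(K)$ is now $\partial$, so the computation leading to \eqref{images} gives
\begin{equation}\label{w punctured}
JW(w)=[2](\partial+[2]).
\end{equation}

\subsection{A basis for the once-punctured torus}

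\begin{theorem}\label{punctured basis}
The set of elements $\partial^m\gamma^n$, $\partial^mb_\gamma\gamma^n$ and $\partial^mw$, for torus curves $\gamma$ and $m,n\geq0$, is a basis of $\Y(\Sigma_{1,1})$. The map $JW:\Y(\Sigma_{1,1})\to\Ev(\Sigma_{1,1})$ is an isomorphism.
\end{theorem}

\begin{proof}
The face at the puncture is not a disk. By Lemma \ref{disk face} and the loop relation, crossingless webs without disk faces therefore span. If such a web has $v$ vertices, the Euler characteristics of its faces add up to $v/2-1\le0$. So either it is a multicurve $\partial^m\gamma^n$, or $v=2$ and all faces are annuli.

In the second case let $G$ be the component with vertices. Its complement consists of annuli, and the other components are cores of these annuli. If $N(G)$ is a one-holed torus, then $G\equiv K$ by Lemma \ref{theta}. Otherwise $N(G)$ is a pair of pants with boundary $\partial,\gamma,\gamma$. After at most one flip $G$ is its theta spine, which is $b_\gamma$. By induction on $v$, the listed elements span.

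Up to nonzero scalars and multicurves with fewer components, their images under $JW$ are $\partial^{2m}\gamma^{2n}$, $\partial^{2m+1}\gamma^{2n+2}$ and $\partial^{2m+1}$. Each even multicurve arises from exactly one listed element, so the images form a basis of $\Ev(\Sigma_{1,1})$.
\end{proof}

\subsection{Algebra presentations}

Let $x_1,x_2,x_3,x_3'$ be the curves $(0,1)$, $(1,0)$, $(1,1)$, $(1,-1)$. We use the following description of $\Sq(\Sigma_{1,1})$, due to Bullock and Przytycki \cite[Theorem 2.1 and its proof]{BP00}. The monomials $x_1^ix_2^jx_3^k$ form a basis, and, with indices modulo $3$,
\begin{gather*}
q^{1/2}x_ix_{i+1}-q^{-1/2}x_{i+1}x_i=(q-q^{-1})x_{i+2},\\
\partial=q^{1/2}x_1x_2x_3-qx_1^2-q^{-1}x_2^2-qx_3^2+[2].
\end{gather*}
In $\Y(\Sigma_{1,1})$ put $X_i=x_i-1$ and $X_3'=x_3'-1$.

\begin{theorem}\label{presentation}
The algebra $\Y(\Sigma_{1,1})$ is presented by generators $X_1,X_2,X_3,w$ and relations $wX_i=X_iw$,
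\begin{equation}\label{comm}
q^2X_iX_{i+1}-q^{-2}X_{i+1}X_i=(q^4-q^{-4})X_{i+2}+(q^2-q^{-2})w\qquad(i\in\ZZ/3),
\end{equation}
and $q^2X_1X_2X_3=q^4X_3^2+q^2wX_3+Q$, where
\[
Q=q^4X_1^2+q^{-4}X_2^2+w(q^2X_1+q^{-2}X_2+q^2+q^{-2})+\frac{w^2}{[2]^2}-2(q^4+q^{-4}).
\]
If $q^4\neq1$, the kernel of the surjection $\Y(\Sigma_{1,1})\to\Y(\Sigma_{1,0})$ that fills the puncture is generated by the three elements $w(X_i+2)$.
\end{theorem}

The presentations in \cite{EHSS26} are written in the generators $a=X_1+2$, $b=X_2+2$, $c=X_3+2$ and $h=w/[2]+qa+q^{-1}b+qc-2[2]$, which differ from ours by an invertible affine substitution.

\begin{proof}
By \eqref{w punctured} and Theorem \ref{punctured basis}, $w$ is central and is fixed by all mapping classes. Resolving the single crossing of $x_1$ and $x_2$ and using the definition of $w$ gives
\[
X_1X_2=q^2X_3+q^{-2}X_3'+w,\qquad X_2X_1=q^{-2}X_3+q^2X_3'+w.
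\]
This yields \eqref{comm} for $i=1$. A mapping class permuting $x_1,x_2,x_3$ cyclically yields the other two cases.

The cubic relation is now equivalent to $X_3'X_3=Q$, which we check after applying $JW$. In $\Sq(\Sigma_{1,1})$ write $a,b,c,c'$ for the squares of $x_1,x_2,x_3,x_3'$. The curves $x_3'$ and $x_3$ cross twice and cut the surface into two squares, one of them punctured. Apply \eqref{yamada} at both crossings and expand the projectors. The terms with zero, one and two four-valent vertices give the three lines of
\begin{align*}
(c'-1)(c-1)={}&q^4(a-1)^2+q^{-4}(b-1)^2+(\partial^2-1)+[3]\\
&+(q^2a+q^{-2}b)([2]\partial-[2]^2+4)-2(q^2+q^{-2})\\
&-[2]^3\partial+4[2]\partial+(2a+2b+c+c')-4+1 .
\end{align*}
Adding $3-c-c'$ to both sides and using \eqref{w punctured}, we obtain $(c'-2)(c-2)=JW(Q)$, as required.

By induction on the degree in the $X_i$, the abstractly presented algebra is spanned by the monomials $w^mX_1^iX_2^jX_3^k$ with $ijk=0$. The image of such a monomial in $\Sq(\Sigma_{1,1})$ is a nonzero multiple of $x_1^{2i+m}x_2^{2j+m}x_3^{2k+m}$ plus terms of lower degree. These leading terms run exactly once through the monomials whose three exponents have equal parity, and those form a basis of $\Ev(\Sigma_{1,1})$. By Theorem \ref{punctured basis}, the presentation is complete.

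Finally let $q^4\ne1$, and let $B$ be the quotient of $\Y(\Sigma_{1,1})$ by the ideal generated by the elements $w(X_i+2)$. By Theorem \ref{product}, filling the puncture factors through $B$. Multiplying \eqref{comm} by $w$ and dividing by $q^2-q^{-2}$ gives $w^2=2[2]^2w$ in $B$, so $wB=\CC w$. By \eqref{w punctured}, an even multicurve $\partial^m\gamma^{2n}$ is congruent modulo $JW(w)$ to a multiple of $\gamma^{2n}=JW((\gamma+1)^n)$. Hence $B$ is spanned by $1$, $w$ and the powers $\gamma^n$. These map to a basis of $\Y(\Sigma_{1,0})$ by Theorem \ref{basis}, so $B\to\Y(\Sigma_{1,0})$ is an isomorphism.
\end{proof}

\end{document}
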